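# Graph Polynomials That Divide Along Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arborescence polynomial of a directed graph divides that of each covering graph, and the ratio has nonnegative coefficients. Chepuri, Dowd, Hardt, Michel, Zhang and Zhang asked which other graph invariants behave in this way. We answer this question for generating polynomials of subgraphs with arbitrary multiplicative weights. Such a polynomial divides along double covers if and only if it belongs to one of three explicit families of determinants, and it then divides along all covers. For polynomials that enumerate a class of subgraphs, only classes defined by degree conditions and variants of rooted forests survive, and divisibility forces positivity. For undirected graphs, only the Laplacian and the signless Laplacian survive.

## 1. Introduction

This paper determines which generating polynomials of subgraphs are compatible with covering maps. Give each edge $e$ of a directed graph $\Gamma$ an indeterminate weight $x_e$, and let the lifts of $e$ in a covering graph $\tilde\Gamma$ inherit that weight. Write $A_v(\Gamma)$ for the weighted sum of the spanning trees directed toward $v$. The study of $R$-systems by Galashin and Pylyavskyy [6] led to the following result.

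**Theorem 1.1** ([3, 7]). *If $A_v(\Gamma)\ne0$ and $\tilde v$ is a lift of $v$, then $A_{\tilde v}(\tilde\Gamma)/A_v(\Gamma)$ is a polynomial with nonnegative integer coefficients.*

Polynomiality is due to Chepuri, Dowd, Hardt, Michel, Zhang and Zhang [3]. Positivity was conjectured there and proved by Ju, Ni, Wang and Xiao [7].

Problem 1.8 of [3] asks for which invariants $I$ the ratio $I(\tilde\Gamma)/I(\Gamma)$ is a polynomial, and when it is positive. Further examples are known, including rooted forests (Cimasoni and Kassel [4]) and zeta functions of graphs (Stark and Terras [10]). Verma [11] studied the Tutte polynomial on special families of graphs. The general divisibility results among these all start from a determinant formula. We prove a converse: in a large class of invariants, divisibility implies a determinant formula.

From now on a *graph* is a finite directed multigraph without loops. Let $f$ be any complex-valued isomorphism invariant that is multiplicative over disjoint unions and equals $1$ on a single vertex. The associated *subgraph polynomial* is
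$$I(\Gamma)=\sum_{S\subseteq E}f(V,S)\,x^S,\qquad x^S=\prod_{e\in S}x_e .$$
Examples include the normalized multivariate Tutte polynomial and the enumerators of matchings, even subgraphs, acyclic subgraphs and rooted forests. The part of degree $|V|-1$ of the last one is $\sum_vA_v(\Gamma)$. We say that $I$ *divides along* a cover $\tilde\Gamma\to\Gamma$ if $I(\Gamma)$ divides $I(\tilde\Gamma)$ in $\mathbb C[x_e:e\in E]$.

Three families will appear. Write $e^+$ and $e^-$ for the source and target of $e$, and $X_v$ for the set of weights of the edges leaving $v$.

* **Out type.** Choose complex numbers $a_0=1,a_1,\dots$ and $b_0,b_1,\dots$. For a set $X$ of variables put $a(X)=\sum_{Y\subseteq X}a_{|Y|}\prod_{y\in Y}y$, and define $b(X)$ likewise. Then $I(\Gamma)=\det M$, where
$$M_{vv}=a(X_v),\qquad M_{uv}=-\sum_{e=(u,v)}x_e\,b(X_u\setminus\{x_e\})\quad(u\ne v).$$
* **In type.** The same, with all edges reversed.
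* **Edge type.** Choose complex numbers $\tau$ and $\theta_{\alpha\beta}$ for $\alpha,\beta\in\{+,-\}$. Then $I(\Gamma)=\det(\mathrm{Id}+\mathrm{diag}(x)\,T)$, where $T$ is indexed by edges and
$$T_{ee}=\tau,\qquad T_{eh}=\sum_{\alpha,\beta:\ e^\alpha=h^\beta}\theta_{\alpha\beta}\quad(e\ne h).$$

Our main result is that this list is complete.

**Theorem 1.2.** *For a subgraph polynomial $I$, the following are equivalent.*

1. *$I$ divides along every double cover.*
2. *$I$ divides along every finite cover.*
3. *$I$ is of out type, in type or edge type.*

*If such an $I$ is of neither of the first two types, its parameters can be chosen with $\theta_{++}\theta_{--}\ne0$ or $\theta_{+-}\theta_{-+}\neq0$.*

No recursion, growth bound or finite rank condition is assumed of $f$. When $f$ is an indicator function, the theorem settles both halves of the question in [3].

**Corollary 1.3.** *Let $\mathcal F$ be an isomorphism-closed class of graphs containing the single vertex, such that a graph lies in $\mathcal F$ exactly when all its components do. The enumerator of spanning subgraphs in $\mathcal F$ divides along all double covers if and only if, after possibly reversing all edges, there is a set $\mathcal J\ni0$ of nonnegative integers such that $\mathcal F$ is one of the following:*

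1. *the graphs with all outdegrees in $\mathcal J$;*
2. *the graphs with all outdegrees in $\mathcal J$ and no directed cycle all of whose vertices have outdegree $1$.*

*In both cases $I(\tilde\Gamma)/I(\Gamma)$ has nonnegative integer coefficients for every finite cover.*

In the first case the ratio for a $k$-fold cover is just $I(\Gamma)^{k-1}$. The second case with $\mathcal J=\{0,1\}$ gives rooted forests, and every other instance is the rooted forest polynomial with suitable root weights. In this sense, arborescences are the only nontrivial source of covering divisibility among classes of subgraphs.

**Corollary 1.4.** *A subgraph polynomial of undirected graphs divides along all double covers if and only if*
$$I(\Gamma)=\det\bigl(\mathrm{Id}+\mathrm{diag}(x)(\lambda\,\mathrm{Id}+\mu B^{\mathsf T}B)\bigr)$$
*for constants $\lambda,\mu$, where $B$ is either always the oriented or always the unoriented vertex-edge incidence matrix. The ratios have nonnegative coefficients for all covers if and only if $\lambda,\mu\ge0$.*

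The easy implication $(3)\Rightarrow(2)$ of Theorem 1.2 is the invariant subspace argument of [3, 4]. For the converse we turn divisibility into quadratic relations among the coefficients of $\log I$. These relations confine the coefficients to stars and to cycles with pendant edges. On cycles they resemble the trace identities of $2\times2$ matrices [9], and we solve them completely. Al Ahmadieh and Vinzant [1] characterize determinantal multiaffine polynomials by a different condition, the factorization of Rayleigh differences. We do not use their result. Apart from the positivity statement in Corollary 1.3, which relies on [7], the proofs are self-contained. Numerical invariants and polynomials of higher degree in the edge weights are not treated.

Section 2 introduces the tools and proves the easy implication. Section 3 proves the converse. Section 4 deduces the corollaries, and Section 5 lists some open problems.

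## 2. Background and Definitions

### 2.1. Covers

Each edge has two half-edges, of *type* $+$ at its source and type $-$ at its target. A *cover* is a graph map $\tilde\Gamma\to\Gamma$, with finite fibers of a constant positive size, that is bijective on the half-edges at each vertex. A double cover is specified by a set of *twisted* edges, whose lifts change sheets. A graph with twisted edges is *balanced* if every cycle has an even number of them. Cycles need not be directed and may have length $2$.

### 2.2. The three families

Each determinant in the introduction is multiaffine, isomorphism invariant and multiplicative. It equals $1$ on a single vertex, and setting $x_e=0$ deletes $e$. It is therefore a subgraph polynomial.

**Example 2.1.** The out type with $a=(1,1,0,\dots)$ and $b=(1,0,\dots)$ is $\det(\mathrm{Id}+L)$, where $L$ is the Laplacian. By the Matrix Tree Theorem [2] it enumerates rooted forests.

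**Proposition 2.2.** *Polynomials of the three types divide along every finite cover.*

*Proof.* The matrix defining $I(\tilde\Gamma)$ acts on functions on vertices or on edges. It preserves the functions that are constant on fibers, and acts on them by the matrix defining $I(\Gamma)$. The ratio is the determinant of the induced map on the quotient. ∎

### 2.3. Labels and cumulants

A *label* $z$ is a finite list of *leaves* $(y,\alpha)$, where $y$ is an indeterminate and $\alpha\in\{+,-\}$. At a vertex $v$, the leaf $(y,\alpha)$ stands for an extra pendant edge of weight $y$ whose half-edge at $v$ has type $\alpha$. For a graph $H$ with vertex labels $z_v$, we compute $I(H)$ with these edges attached. Let $F(z)$ be the value of $I$ on a single vertex labeled $z$, and put
$$J(H)=I(H)\Big/\prod_vF(z_v)\in K[x_e:e\in E(H)].$$
Here $K$ is the field of rational functions over $\mathbb C$ in all label indeterminates. Covers inherit labels.

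Different labels may share indeterminates. The denominators $F(z)$ have constant term $1$, so we may specialize by identifying indeterminates or by setting them to zero, which deletes leaves. A label is *large* if it has sufficiently many leaves of both types, with distinct indeterminates used nowhere else. Every label is a specialization of a large one.

If $G$ depends on the label $z$ of a given vertex, set
$$\partial_\alpha G(z)=\frac{\partial}{\partial y}G\bigl(z+(y,\alpha)\bigr)\Big|_{y=0},$$
where $y$ is new and is added at that vertex only. Put
$$m_\alpha=\partial_\alpha\log F,\qquad m_{\alpha\beta}=\partial_\alpha m_\beta,\qquad \tau=m_\pm(\emptyset).$$
Thus $\tau$ is the value of $f$ on a single edge.

Let $H$ be a labeled graph with at least one edge and no isolated vertex. Its *cumulant* $\kappa(H)$ is the coefficient of $x^{E(H)}$ in $\log J(H)$. A *splitting* of $H$ is obtained by partitioning the half-edges at each vertex into blocks, and making each block a vertex with the same label. As in the theory of graph homomorphisms [8], Möbius inversion defines $w$ uniquely by
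$$\kappa(H)=\sum_{H'\text{ a splitting of }H}w(H').$$
The values of $w$ determine $I$. Since $\kappa$ vanishes on disconnected graphs, so does $w$, by induction over splittings.

**Lemma 2.3.** *Obtain $H_1$ from $H$ by adding a pendant edge whose half-edge at $v\in H$ has type $\alpha$ and whose other end has the empty label. Then $w(H_1)=\partial_\alpha w(H)$, with the derivative taken at $v$.*

*Proof.* By definition $\kappa(H_1)=\partial_\alpha\kappa(H)$. By the chain rule, the right side is the sum of $\partial_\alpha w(H')$ over splittings $H'$ of $H$ and copies of $v$ in $H'$. These pairs correspond to the splittings of $H_1$ in which the new half-edge is not alone in its block. All other splittings of $H_1$ are disconnected. Induct over splittings. ∎

## 3. Proof of the Main Theorem

Throughout this section, $I$ divides along double covers. The constant polynomial $1$ is of out type, so we assume $f(H_0)\neq0$ for some graph $H_0$ with an edge. Gluing a copy of $H_0$ along every edge of a graph $\Gamma$ gives an *enlargement* of $\Gamma$, whose polynomial involves all of its edge variables. Setting the new variables to zero recovers $I(\Gamma)$.

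### 3.1. Two consequences of divisibility

**Lemma 3.1.** *For a double cover of a labeled graph, $J(\tilde\Gamma)/J(\Gamma)$ is multiaffine in the edge weights. Let $e_1,e_2$ be the lifts of an edge $e$, and give them separate weights. Set*
$$g=\frac{\partial\log J(\Gamma)}{\partial x_e},\qquad \tilde g=\frac{\partial\log J(\tilde\Gamma)}{\partial x_{e_1}},\qquad \tilde h=\frac{\partial^2\log J(\tilde\Gamma)}{\partial x_{e_1}\partial x_{e_2}},$$
*all evaluated at $x_e=x_{e_1}=x_{e_2}=0$. Then*
$$\tilde h=-(g-\tilde g)^2.\tag{1}$$

*Proof.* On an enlargement, the denominator has degree $1$ in each variable and the numerator has degree at most $2$. Specializing gives the first claim. As polynomials in $x=x_e$, normalized to have constant term $1$, the base and the cover give $1+gx$ and $1+2\tilde gx+(\tilde h+\tilde g^2)x^2$. Their ratio must be $1+(2\tilde g-g)x$. Compare the coefficients of $x^2$. ∎

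**Lemma 3.2.** *Let $H$ consist of disjoint labeled graphs $A,B$ and one edge $e$ from $A$ to $B$. Then*
$$\frac{\partial\log I(H)}{\partial x_e}\Big|_{x_e=0}=\partial_+\log I(A)+\partial_-\log I(B)-\tau,$$
*with the derivatives taken at the ends of $e$.*

*Proof.* Treat leaves as ordinary edges with distinct weights. It suffices to show that the left side is a function of the variables of $A$ plus a function of those of $B$. Setting either group of variables to zero then identifies the two functions. This is trivial if $A$ or $B$ has no edges. Otherwise we may enlarge both.

Put $p=I(A)$ and $q=I(B)$, and write $I(H)=pq+x_eN$. Add a twisted edge $e'$ parallel to $e$, obtaining $\Gamma$. Then
$$I(\Gamma)=pq+(x_e+x_{e'})N+x_ex_{e'}N',$$
and the cover is a ring of two copies of $A$ and two of $B$. Its constant and linear terms in $x_e,x_{e'}$ show that the ratio begins $pq+(x_e+x_{e'})N$. The coefficient of $x_ex_{e'}$ in $I(\tilde\Gamma)$ is therefore congruent to $2N^2$ modulo the ideal $(p,q)$. But a lift of $e$ and a lift of $e'$ always leave one of the four copies untouched, so this coefficient lies in $(p,q)$. Hence $N$ vanishes on $\{p=0\}\times\{q=0\}$.

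Let $V_A,V_B$ be the spaces of multiaffine polynomials in the variables of $A$ and $B$. Since $p$ is squarefree and involves every variable, $V_A/\mathbb Cp$ embeds in the functions on $\{p=0\}$. The same holds for $q$. Thus $N\in p\otimes V_B+V_A\otimes q$, and $N/pq$ has the required form. ∎

Taking coefficients and inducting over connected splittings gives three consequences.

* If $H$ has a cut edge with edges on both sides, then $w(H)=0$.
* If $H$ has at least two edges, then $w(H)$ does not depend on the labels of vertices of degree one. In particular, Lemma 2.3 applies to every pendant edge.
* A single edge $e$ has $w(e)=\omega_e:=m_+(z_{e^+})+m_-(z_{e^-})-\tau$.

### 3.2. Stars and suns

Fix an untwisted edge $e=(u,v)$ of a connected labeled graph $\Gamma$. A *piece* is either another edge between $u$ and $v$, or a component of $\Gamma-\{u,v\}$ together with the edges joining it to $u$ and $v$. Its *legs* are its half-edges at $u$ and $v$. A *lift* of a piece uses exactly one lift of each of its edges and of each of its vertices other than $u,v$. A piece has two lifts if the part of it in $\Gamma-\{u,v\}$ is balanced, and none otherwise.

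**Lemma 3.3** (Exchange relation). *We have*
$$\sum_Hw(H)=-\sum_{(A,B)}w(e\cup A)\,w(e\cup B).\tag{2}$$
*On the left, $H$ consists of $e_1,e_2$ and one lift of each piece. On the right, $(A,B)$ is an ordered partition of the pieces such that $e\cup A$ and $e\cup B$ are both unbalanced.*

*Proof.* We extract the coefficient of $x^{E\setminus e}$ in (1). For $S\subseteq E\setminus e$, the coefficient of $x^S$ in $g$ is the sum of $w$ over the connected splittings of $e\cup S$. Its coefficient in $\tilde g$ is the same sum over splittings equipped with a lifted map to $\tilde\Gamma$ sending $e$ to $e_1$. Such a lift exists exactly when the splitting is balanced, and it is then unique.

The right side of (1) therefore gives $-\sum w(H')w(H'')$, over unbalanced splittings of $e\cup S$ and $e\cup S'$ with $S\sqcup S'=E\setminus e$. Similarly, the left side gives $\sum w(H)$, over connected splittings of $\Gamma$ with $e$ doubled that lift to $\tilde\Gamma$ with the two copies of $e$ sent to $e_1$ and $e_2$.

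Assign to each term the splitting $\Gamma'$ of $\Gamma$ obtained by gluing its two copies of $e$, together with their endpoints. The terms assigned to $\Gamma'$ are exactly those terms of the corresponding identity for $\Gamma'$ that are assigned to $\Gamma'$ itself. By induction over splittings, the terms assigned to $\Gamma$ itself have equal sums on the two sides. These are the terms of (2). ∎

A *star* is a tree whose edges share a vertex. A *sun* is a cycle with any number of pendant edges attached.

**Proposition 3.4.** *If $w(H)\ne0$, then $H$ is a star or a sun.*

*Proof.* Any other connected graph with at most one cycle has a cut edge with edges on both sides. So it suffices to treat graphs of cycle rank at least two.

Choose an edge $e=(u,v)$ of $H$, let $P_1,\dots,P_r$ be the pieces, and choose twisted edges so that $H$ is unbalanced. For $\mathbf n\in\mathbb N^r$, let $\Gamma_{\mathbf n}$ consist of $e$ and $n_j$ copies of each $P_j$. Let $\Psi(t_1,\dots,t_r)$ be the exponential generating series of the left sides of (2) for these graphs, and let
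$$\Theta=\sum_{\Gamma_{\mathbf n}\text{ unbalanced}}w(\Gamma_{\mathbf n})\,\frac{t^{\mathbf n}}{\mathbf n!}.$$
Then $\Psi=-\Theta^2$. If $\Psi$ is independent of some $t_j$, then $\Theta\,\partial\Theta/\partial t_j=0$. So $\Theta$ is independent of $t_j$ too, and $w(H)=0$.

Suppose first that $H-\{u,v\}$ has a cycle. Twist one edge of it. Its piece has no lift, so $w(H)=0$. Thus $w$ vanishes whenever some cycle avoids both ends of some edge.

In the remaining case, the cycle rank is the sum over the pieces of the number of legs minus one. Either one piece has at least three legs, or two pieces have two legs each. In both cases we can twist one edge so that $H$ is unbalanced, while two legs of some $P_j$ are joined within $P_j$ by an untwisted path. In each lift of $P_j$, those legs meet the same edge $e_i$. They create a cycle avoiding the other lift of $e$. By the previous paragraph, $\Psi$ is independent of $t_j$. ∎

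For a labeled cycle $C$, put $c(C)=-w(C)$. Lemma 2.3 and Proposition 3.4 give the following.

**Corollary 3.5.** *A subgraph polynomial that divides along double covers is determined by $F$ and $c$.*

### 3.3. Relations among cycles

For a vertex $v$ of a cycle $C$, let $e(v),e'(v)$ be its edges. Let $m_v=m_{\alpha\beta}(z_v)$, where $\alpha,\beta$ are their types at $v$. Modulo the squares of the edge variables,
$$J(C)\equiv\exp\Bigl(\sum_e\omega_ex_e+\sum_vm_vx_{e(v)}x_{e'(v)}\Bigr)-c(C)\,x^{E(C)}.\tag{3}$$
The exponential is congruent to $\prod_e(1-\tau x_e)\prod_vJ(S_v)$, where $S_v$ is the two-edge star at $v$ with empty labels at its tips. Consequently $c(C)\prod_vF(z_v)$ is a polynomial, and it is multiaffine when the label indeterminates are distinct. The same is true of $Fm_\delta$. For $G=c(C)$ or $G=m_\delta$, viewed as a function of one label, it follows that
$$G\bigl(z+(y,\alpha)\bigr)=G(z)+\hat y\,\partial_\alpha G(z),\qquad \hat y=\frac{y}{1+y\,m_\alpha(z)}.\tag{4}$$

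We encode cycles by words. A *letter* $z^{\alpha\beta}$ is a vertex labeled $z$, entered by a half-edge of type $\alpha$ and left by one of type $\beta$. A *word* is a nonempty sequence of letters in which each exit type is opposite to the next entry type. Its *type* records its first entry and last exit. A word of type $(\alpha,-\alpha)$ and length at least two closes up to a cycle. We write $\bar W$ for the reverse of $W$. The function $c$ is invariant under rotation and reversal.

**Lemma 3.6.** *The three families have the following data.*

*(a) In out type, let $X$ and $Y$ be the weights of the $+$ and $-$ leaves of $z$. Then $F(z)=a(X)\prod_{y\in Y}(1+a_1y)$. On a directed cycle $c$ is the product of $b(X)/a(X)$ over the labels, and on other cycles $c=0$. In type is symmetric.*

*(b) In edge type, start from $\gamma(\emptyset)=-\theta$, $m_\pm(\emptyset)=\tau$ and $F(\emptyset)=1$. Adding a leaf $(y,\alpha)$ acts by*
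$$\gamma_{\beta\delta}\mapsto\gamma_{\beta\delta}+\hat y\,\gamma_{\beta\alpha}\gamma_{\alpha\delta},\qquad m_\delta\mapsto m_\delta-\hat y\,\gamma_{\delta\alpha}\gamma_{\alpha\delta},\qquad F\mapsto F\,(1+ym_\alpha),\tag{5}$$
*and*
$$c\bigl(z_1^{\beta_1\delta_1}\cdots z_n^{\beta_n\delta_n}\bigr)=\prod_j\gamma_{\beta_j\delta_j}(z_j)+\prod_j\gamma_{\delta_j\beta_j}(z_j).\tag{6}$$

*Proof.* (a) On a labeled star, only the identity permutation contributes to $\det M$. On a labeled cycle there is one further term if the cycle is directed, and none otherwise. Compare with (3).

(b) Eliminate the leaves one at a time by Schur complements. The pivot is $1+ym_\alpha$. The remaining matrix has the original form, with $\theta$ replaced at $v$ by $-\gamma(z_v)$ and with $T_{ee}=\omega_e$, and these entries change according to (5). On a cycle, fixed points and transpositions at a vertex give the exponential in (3). The two ways of going around the cycle give (6). ∎

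A *return word* is a word $Q=z^{\alpha\beta}Nz^{\delta\alpha}$, with $N$ nonempty and the same label at both ends. Its *closure* is the cycle $z^{\delta\beta}N$. Put
$$D(Q)=\partial_\alpha c(z^{\delta\beta}N),$$
with the derivative taken at the displayed letter. Note that $D(\bar Q)=D(Q)$.

Suppose two cycles $C,C'$ each have a marked edge, and the labels agree at the two sources and at the two targets. Their *splice* $C*C'$ is obtained by cutting the marked edges at their midpoints and rejoining them crosswise. Let $C\circ C'$ be obtained by deleting the marked edges and identifying corresponding endpoints. Write $C^n$ for the connected $n$-fold cover of $C$.

**Lemma 3.7.** *The following relations hold.*

**(R1)** *With derivatives at the identified source and target respectively,*
$$c(C*C')+\partial_+\partial_-c(C\circ C')=c(C)\,c(C').$$

**(R2)** *For return words $Q,Q'$ of types $(+,+)$ and $(-,-)$,*
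$$c(QQ')+c(Q\bar Q')=D(Q)D(Q').$$

**(R3)** *For a return word $Q=z^{\alpha\beta}Nz^{\delta\alpha}$ and a cycle $z^{\epsilon\alpha}M$, with the derivative at the first letter,*
$$\partial_\alpha\bigl[c(z^{\epsilon\beta}Nz^{\delta\alpha}M)+c(z^{\epsilon\delta}\bar Nz^{\beta\alpha}M)\bigr]=D(Q)\,c(z^{\epsilon\alpha}M).$$

**(R4)** *For a cycle $C$ with just two vertices $u,v$,*
$$c(C)^2-c(C^2)=2m_um_v.$$

*Proof.* For the first three relations, apply (2) to a graph with two pieces, each having one twisted edge and completing an unbalanced cycle. The four graphs on the left of (2) form two pairs under the deck involution, and the right side has two equal terms. Pendant edges become derivatives by Lemma 2.3.

For (R1), glue $C$ and $C'$ along their marked edges, and let $e$ be the common edge. The lifts are $C*C'$, and $C\circ C'$ with $e_1,e_2$ pendant.

For (R2), let $e$ join the closures of $Q$ and $Q'$. The lifts are $QQ'$ and $Q\bar Q'$.

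For (R3), glue the closure of $Q$ to $z^{\epsilon\alpha}M$ at $z$, and let $e$ be the edge from $z^{\epsilon\alpha}$ to the first letter of $M$. The lifts are the two displayed cycles. In each, one lift of $e$ lies on the cycle and the other is pendant at the first letter.

For (R4), put $\hat x_e=x_e/(1+\omega_ex_e)$ for the two edges, and let $\xi$ be the product of these two quantities. After removing the factors $1+\omega_ex_e$, formula (3) turns $J(C)$ and $J(C^2)$ into
$$1+(m_u+m_v-c(C))\,\xi\qquad\text{and}\qquad1+2(m_u+m_v)\,\xi+(m_u^2+m_v^2-c(C^2))\,\xi^2 .$$
By Lemma 3.1 the ratio is affine in $\xi$. Compare the coefficients of $\xi^2$. ∎

### 3.4. The degenerate case

**Proposition 3.8.** *Suppose $\partial_-c=0$ at every vertex of every labeled cycle. Then $I$ is of out type or in type.*

*Proof.* By (4), $c$ depends only on the $+$ leaves, and in Steps 1–3 we use only such leaves. Relation (R1) becomes
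$$c(C*C')=c(C)\,c(C').\tag{7}$$
In particular $c(C^n)=c(C)^n$. Call a cycle *alternating* if every vertex is a source or a sink.

*Step 1: factorization.* Let $C$ be directed or alternating, and give every vertex the same number of leaves, all with distinct weights. We claim that $c(C)$ is a product of functions of the individual labels. Passing to a power of $C$ and then specializing, we may assume that its length is at least $7$. We may also assume that $P=c(C)\prod_vF(z_v)$ is nonzero.

Take two vertices at distance at least three. They lie in the arcs $A$ and $B$ left after deleting the endpoints of two suitable edges $e,h$. Let $A',B'$ be copies of these arcs with new indeterminates. Splicing at $e$ and undoing a splice at $h$ gives
$$P(A,B)\,P(A',B')=P(A,B')\,P(A',B).$$
So no irreducible factor of $P$ involves variables from both vertices.

Since $P$ is multiaffine, its irreducible factors have disjoint sets of variables. These sets are permuted by the symmetries of $C$ and by permutations of the leaves at any one vertex. Suppose a factor involves two vertices, necessarily at distance $d\in\{1,2\}$. Permuting leaves shows that it involves all the leaves of both. Now use rotation by $d$ in the directed case, and reflections through vertices in the alternating case. They show that the factor involves all vertices of an arithmetic progression of step $d$ around $C$. Two of these are at distance at least three, a contradiction.

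*Step 2: only directed cycles contribute.* Suppose $c(C)\neq0$ for an alternating cycle. We may take its length to be at least $8$. By Step 1, $c(C)$ remains nonzero when all its labels are made equal to $z$. Write $C=QQ'$ with $Q'=z^{--}z^{++}z^{--}=\bar Q'$. Relation (R2) gives $2c(C)=0$, a contradiction.

Now let $C$ be any other nondirected cycle with $c(C)\ne0$. It has length at least three and contains a source and a sink. We may give it generic labels of a common size. Take an alternating four-cycle $C_0$ with generic labels of this size, and with vertices $v_j$, $j\in\mathbb Z/4$.

For each $j$, take a copy $C_j$ of $C$ in which a source or sink, together with its two neighbors, reproduces the labeled path $v_{j-1}v_jv_{j+1}$. Use new indeterminates elsewhere. Then $c(C_j)\ne0$. Rejoin $C_j$ and $C_{j+1}$ crosswise at their copies of the edge $v_jv_{j+1}$, for each $j$ in turn. The first three operations are splices. The last undoes a splice, leaving $C_0$ and one other cycle. By (7) we get $c(C_0)\ne0$, a contradiction.

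*Step 3: directed cycles.* Let $c_n$ be the value of $c$ on a directed $n$-cycle. By Step 1 and rotation invariance, $c_n=\prod_j\psi_n(z_j)$ for some function $\psi_n$. By (7), the diagonal values $d_n=c_n(z,\dots,z)$ satisfy $d_nd_{n'}=d_{n+n'}$. Hence $d_n=\psi^n$ for all $n\geq 2$, where $\psi=d_3/d_2$, or $\psi=0$ if $d_2=0$. Then $\psi_n$ is $\psi$ times an $n$th root of unity, so
$$c_n=\prod_j\psi(z_j).$$
The function $F\psi$ is a symmetric multiaffine polynomial, as one sees from $c_2$. It is compatible with deleting leaves, because $\psi^2=d_2$ and $\psi^3=d_3$. Thus $F\psi=b(X)$ for a single sequence $(b_j)$.

*Step 4: the function $F$.* We now allow leaves of both types. By (7) and (R4), applied to the two kinds of $2$-cycle, $m_{+-}$ vanishes identically, and so does at least one of $m_{++},m_{--}$. By (4), $m_\alpha$ depends only on the leaves of type $\alpha$. Hence $F(z)=F(X)F(Y)$, where $X$ and $Y$ are its $+$ and $-$ leaves.

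If $m_{--}=0$, then $F(Y)=\prod_{y\in Y}(1+\tau y)$. Lemma 3.6 and Corollary 3.5 show that $I$ is of out type.

Otherwise $m_{++}=0$ and $F(X)=\prod_{y\in X}(1+\tau y)$. If $\psi$ is constant, the same results show that $I$ is of in type, with $a(Y)=F(Y)$ and $b=\psi a$. It remains to prove that $\psi$ is constant.

Assume $\psi\ne0$. For a directed $2$-cycle $A$ with large labels and edges $h,h'$, put $\rho_A=\hat x_h\hat x_{h'}c(A)$. Since $m_{+-}=0$, formula (3) gives
$$I(A)=\Lambda\,(1-\rho_A),\qquad I(A^2)=\Lambda^2(1-\rho_A^2),$$
where $\Lambda$ collects the factors $F$ and $1+\omega x$. Take two such cycles $A,B$, twist one edge of each, and add an edge $e$ from $A$ to $B$. Lemma 3.2 gives $g-\tilde g=\delta_A+\delta_B$, where
$$\delta_A=-\frac{\partial_+\rho_A}{1-\rho_A^2},\qquad\delta_B=-\frac{\partial_-\rho_B}{1-\rho_B^2}.$$

In the cover, a closed trail using $e_1$ also uses $e_2$ and is not directed. By Proposition 3.4 and Step 2, no splitting with nonzero $w$ contains edges of both $A^2$ and $B^2$. So $J(\tilde\Gamma)$ factors, modulo $x_{e_1}^2$ and $x_{e_2}^2$, into a part free of the edges of $A^2$ and a part free of those of $B^2$. Therefore $\tilde h$ is a function of the edge weights of $A$ plus a function of those of $B$.

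By (1), the same is true of $\delta_A\delta_B$. This product vanishes when either group of weights is zero, so it vanishes identically. But $\partial_-\rho_B=-\rho_B\,\hat x_h\,m_{--}\ne0$, where $h$ is the edge of $B$ entering $e^-$. Hence $\partial_+\rho_A=0$. Since $m_{++}=m_{+-}=0$, this says that $\partial_+\psi=0$, so $\psi$ is constant by (4). ∎

### 3.5. The nondegenerate case

Now suppose that for each $\alpha$ there is a return word $Q_\alpha$ of type $(\alpha,\alpha)$ with $D(Q_\alpha)\ne0$. Extend $c$ to $K$-linear combinations of words, and set
$$U_\alpha=\frac{Q_\alpha+\bar Q_\alpha}{D(Q_\alpha)}.$$
By (R2), $c(QU_{-\alpha})=D(Q)$ for every return word $Q$ of type $(\alpha,\alpha)$. In particular $c(U_+U_-)=2$, and differentiation is the same as insertion:
$$\partial_\alpha c(z^{\beta\delta}N)=c\bigl(z^{\beta\alpha}U_{-\alpha}z^{\alpha\delta}N\bigr).\tag{8}$$

For a linear combination $Y$ of words of one type, write $Y\equiv0$ if $c(YM)=0$ for every word $M$ that closes it to a cycle. This relation is preserved by concatenation and reversal.

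**Lemma 3.9.** *If $c(YM)=0$ for all closing words $M$ of length at least three whose two end labels are empty, then $Y\equiv0$.*

*Proof.* For $M$ of length at least three, induct on the number of leaves in its end labels. By (4) and (8), removing one such leaf expresses $c(YM)$ through words with fewer leaves in their end labels.

Now let $M=z^{\epsilon\alpha}M'$ be shorter, with $M'$ possibly empty. By specialization we may take $z$ large. Replacing the end label of $Q_\alpha$ by $z$ gives a return word $Q$ with $D(Q)\neq0$. Relations (R3) and (8) express $D(Q)\,c(MY)$ through closing words of length at least three. ∎

**Lemma 3.10.** *For every combination $Y$ of type $(\alpha,\alpha)$ and every letter $z^{\epsilon\alpha}$,*
$$Y+\bar Y\equiv c(YU_{-\alpha})\,U_\alpha,\qquad z^{\epsilon\alpha}U_{-\alpha}U_\alpha\equiv z^{\epsilon\alpha}.\tag{9}$$

*Proof.* By Lemma 3.9, we may test the first relation against return words $M$. If $Y$ is itself a return word, the relation is (R2). Applying that case to $M$, we get for general $Y$
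$$c((Y+\bar Y)M)=c(Y(M+\bar M))=D(M)\,c(YU_{-\alpha})=c(YU_{-\alpha})\,c(U_\alpha M).$$

For the second relation, take $z$ large and $Q$ as in the previous proof. By (8), relation (R3) reads
$$c\bigl(z^{\epsilon\alpha}U_{-\alpha}(Q+\bar Q)M\bigr)=D(Q)\,c(z^{\epsilon\alpha}M).$$
Substitute $Q+\bar Q\equiv D(Q)U_\alpha$, divide by $D(Q)$, and specialize $z$. ∎

**Proposition 3.11.** *In this case $I$ is of edge type, with $\theta_{++}\theta_{--}\ne0$ or $\theta_{+-}\theta_{-+}\ne0$.*

*Proof.* Let $\mathcal A$ be the $K$-algebra spanned by the words of type $(-,+)$, modulo $\equiv$. By (9) and its reverse, $U_-U_+$ is an identity element. The functional $\operatorname{tr}Y=c(YU_-U_+)$ satisfies $\operatorname{tr}1=2$, so $\mathcal A\ne0$. Define elements of $\mathcal A$ by
$$G_{-+}(z)=z^{-+},\qquad G_{++}(z)=U_-z^{++},\qquad G_{--}(z)=z^{--}U_+,\qquad G_{+-}(z)=U_-z^{+-}U_+.$$
Inserting $U_+U_-$ after every exit of type $-$ gives
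$$c\bigl(z_1^{\beta_1\delta_1}\cdots z_n^{\beta_n\delta_n}\bigr)=\operatorname{tr}\prod_jG_{\beta_j\delta_j}(z_j).\tag{10}$$
Equations (4) and (8) give
$$G_{\beta\delta}\bigl(z+(y,\alpha)\bigr)=G_{\beta\delta}(z)+\hat y\,G_{\beta\alpha}(z)\,G_{\alpha\delta}(z).\tag{11}$$

Apply the first relation in (9) to $z^{\alpha\alpha}$, to $U_+z^{-+}$ and to $z^{-+}U_-z^{+-}$. It shows that the following are scalars:
$$G_{\alpha\alpha}=g_\alpha,\qquad G_{-+}+G_{+-}=s=\operatorname{tr}G_{-+},\qquad G_{-+}G_{+-}=\nu.$$
By (11), every $G_{\beta\delta}(z)$ is a polynomial in $P=G_{-+}(\emptyset)$, which satisfies $P^2-s(\emptyset)P+\nu(\emptyset)=0$. Let $r,r'$ be the roots of this quadratic in an algebraic closure of $K$. Then $\operatorname{tr}q(P)=q(r)+q(r')$ for every polynomial $q$, since this holds for $q=1$ and for $q(P)=P$.

Define $\gamma(z)$ by the first recursion in (5), starting from
$$\gamma_{\alpha\alpha}(\emptyset)=g_\alpha(\emptyset),\qquad\gamma_{-+}(\emptyset)=r,\qquad\gamma_{+-}(\emptyset)=r'.$$
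Substituting $r$ for $P$ in (11) gives $\gamma$, and substituting $r'$ gives its transpose. So (10) is exactly (6).

Next we determine $F$. Let $n_{\alpha\delta}$ be the scalar $G_{\alpha\delta}G_{\delta\alpha}=\gamma_{\alpha\delta}\gamma_{\delta\alpha}$. Equation (11) gives $\partial_\delta g_\alpha=n_{\alpha\delta}$, and
$$g_\alpha\bigl(z+(y,\alpha)\bigr)=g_\alpha+\hat y\,g_\alpha^2,\qquad n_{\alpha\delta}\bigl(z+(y,\alpha)\bigr)=n_{\alpha\delta}\,(1+\hat y\,g_\alpha)^2.\tag{12}$$
Apply $\partial_\delta$ to the first equation and use $\partial_\delta\hat y=-\hat y^2m_{\alpha\delta}$. Comparison with the second equation yields
$$g_\alpha^2\,(n_{\alpha\delta}+m_{\alpha\delta})=0.$$
Every word of type $(\alpha,\alpha)$ contains a letter $z^{\alpha\alpha}\equiv g_\alpha(z)U_\alpha$, and $c(U_+U_-)\neq0$. Hence $g_\alpha(z)\ne0$ for large $z$. We conclude that $m_{\alpha\delta}=-n_{\alpha\delta}$ for large labels, and so for all labels. By (4), the remaining recursions in (5) hold.

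The quantities $g_\alpha(\emptyset)^2=-m_{\alpha\alpha}(\emptyset)$, $\nu(\emptyset)=-m_{+-}(\emptyset)$ and $s(\emptyset)^2-2\nu(\emptyset)=c(\emptyset^{-+}\emptyset^{-+})$ are complex numbers. So the entries of $\theta=-\gamma(\emptyset)$ are complex numbers too. Lemma 3.6 and Corollary 3.5 identify $I$ with the edge type polynomial having parameters $\tau,\theta$.

Finally, if $\theta_{+-}\theta_{-+}=0$ and $\theta_{\alpha\alpha}=0$ for some $\alpha$, then (11) and (12) force $g_\alpha=0$ on all labels. We have just excluded this. ∎

### 3.6. Proof of Theorem 1.2

Proposition 2.2 gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is immediate. Assume (1). If $\partial_-c$ vanishes identically, apply Proposition 3.8. If $\partial_+c$ vanishes identically, apply it after reversing all edges. Otherwise there are return words of both types with $D\neq0$, and Proposition 3.11 applies. ∎

## 4. Classes of Subgraphs and Positivity

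### 4.1. Classes of directed graphs

We use one external result.

**Theorem 4.1** (Ju, Ni, Wang and Xiao [7, Theorem 2.3]). *Assign a nonempty finite set $S_v$ to each vertex of a directed multigraph, and a map $\phi_e:S_u\to S_v$ to each edge $e=(u,v)$. On functions on $\bigsqcup_vS_v$, define*
$$(Lh)(p)=\sum_{e:\,e^+=u}x_e\bigl(h(p)-h(\phi_e(p))\bigr)\qquad(p\in S_u).$$
*The determinant of $L$ modulo the functions constant on each $S_v$ has nonnegative integer coefficients in the $x_e$.*

*Proof of Corollary 1.3.* Suppose that $f$ takes values in $\{0,1\}$ and $I$ divides along double covers.

We first exclude the nondegenerate edge types of Theorem 1.2. Here $f(H)=\det T$ and $\tau\in\{0,1\}$. A star with $j$ edges, all of type $\alpha$ at the center, has
$$f=(\tau-\theta_{\alpha\alpha})^{j-1}\bigl(\tau+(j-1)\theta_{\alpha\alpha}\bigr).$$
If $\theta_{\alpha\alpha}\notin\{0,\tau\}$, these values are eventually nonzero but not eventually constant. So $\theta_{\alpha\alpha}\in\{0,\tau\}$. Two parallel edges give $\tau^2-(\theta_{++}+\theta_{--})^2$, which rules out $\theta_{++}=\theta_{--}=1$. By symmetry assume $\theta_{--}=0$. Nondegeneracy then gives $\nu=\theta_{+-}\theta_{-+}\ne0$.

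A star with one outgoing and $j$ incoming edges has $f=\tau^{j+1}-j\nu\tau^{j-1}$. This forces $\tau=0$ and $\nu=-1$, and hence $\theta_{++}=0$. With $s=\theta_{+-}+\theta_{-+}$, the directed cycles of lengths two and three give $-s^2$ and $s^3+3s$, so $s=0$. Finally, take two internally disjoint directed paths of length two from $u$ to $v$, a pendant edge into $u$, and a pendant edge out of $v$. This graph has
$$f=\det\begin{pmatrix}1&1&0\\-1&0&1\\0&-1&1\end{pmatrix}^{2}=4,$$
a contradiction.

So, up to reversal, $I$ is of out type. Stars show that $a_j\in\{0,1\}$. A directed $n$-cycle with $j-1$ outgoing pendant edges at each vertex has $f=a_j^n-b_{j-1}^n$. Taking $n=2,3,4$ gives $b_{j-1}\in\{0,a_j\}$. Two vertices joined by $j$ edges in each direction have $f=a_j^2-j^2b_{j-1}^2$, so $b_{j-1}=0$ for $j\ge2$.

Put $\mathcal J=\{j:a_j=1\}$. Expanding $\det M$ shows that $b_0=0$ gives class (1) and $b_0=1$ gives class (2). The same expansion shows that all these classes are of out type. When $1\notin\mathcal J$, the two classes coincide.

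If $b_0=0$, the ratio for a $k$-fold cover is $I(\Gamma)^{k-1}$. If $b_0=1$, then $M=L+\mathrm{diag}(r_v)$, where $L$ is the Laplacian and $r_v=a(X_v)-\sum_{x\in X_v}x$ has nonnegative integer coefficients. Add a base vertex with a one-point fiber, and an edge of weight $r_v$ to it from each $v$. The determinant in Theorem 4.1 is then the quotient determinant in Proposition 2.2, which proves positivity. ∎

### 4.2. Undirected graphs

*Proof of Corollary 1.4.* Regard $I$ as a subgraph polynomial that does not depend on orientations. If it is of out or in type, then $m_{+-}=0$ and $c$ vanishes on nondirected cycles. Hence all $m_{\alpha\beta}$ and $c$ vanish, and $I=\prod_e(1+\tau x_e)$. This is the case $\mu=0$.

Otherwise $I$ is of nondegenerate edge type. Two-edge stars give
$$\theta_{++}^2=\theta_{--}^2=\theta_{+-}\theta_{-+}\ne0.$$
Three-edge stars then give $\theta_{++}^3=\theta_{--}^3$, so $\theta_{++}=\theta_{--}=:\mu$. Comparing the two orientations of a $2$-cycle gives $\theta_{+-}^2+\theta_{-+}^2=2\mu^2$. Thus $\theta_{+-}=\theta_{-+}=\pm\mu$, and $T=(\tau-2\mu)\mathrm{Id}+\mu B^{\mathsf T}B$. Conversely, these determinants are of edge type and do not depend on orientations.

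If all ratios have nonnegative coefficients, the trivial double cover shows that $f\ge0$. A bundle of $j$ parallel edges has $f=\lambda^{j-1}(\lambda+2j\mu)$, and these values are all nonnegative only if $\lambda,\mu\ge0$.

Conversely, suppose $\lambda,\mu\geq0$. The matrix $T$ of a cover is positive semidefinite, and it preserves the orthogonal complement of the functions constant on fibers. Choose an orthonormal basis of that complement, each vector of which is supported on one fiber. In this basis the ratio is $\det(\mathrm{Id}+X'T')$, where $X'$ is a diagonal matrix of edge weights and $T'$ is positive semidefinite. Its coefficients are sums of principal minors of $T'$, so they are nonnegative. ∎

The last argument is a form of the sum-of-squares positivity for undirected Laplacians in [4].

**Example 4.2.** The normalized multivariate Tutte polynomial has $f(H)=q^{k(H)-|V(H)|}$, where $k(H)$ counts components and $q\ne0$. A two-edge path has $f=\tau^2$, which forces $\mu=0$, and a cycle then forces $q=1$. So it divides along all covers only when $q=1$. The Laplacian and signless Laplacian expansions that do divide are the rank-one twisted Laplacian determinants studied by Forman [5], with trivial and sign holonomy respectively.

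## 5. Conjectures and Future Directions

Three questions remain open.

Our normalization excludes polynomials that vanish on a single vertex, such as the enumerators of vector fields and of directed cycle covers. The out type construction still makes sense with $a_0=0$, so some of these do divide along covers.

**Problem 5.1.** Extend Theorem 1.2 to multiplicative weights $f$ that vanish on a single vertex.

Lemma 3.1 uses multiaffinity in an essential way. The Ihara edge zeta function of an undirected graph shows that there are further examples of degree two in each weight.

**Problem 5.2.** Classify the multiplicative graph polynomials of bounded degree in each edge weight that divide along covers. Are they all determinants?

Corollaries 1.3 and 1.4 decide positivity for classes of subgraphs and for undirected graphs. We have not decided it for arbitrary weights on directed graphs.

**Problem 5.3.** For which parameters in Theorem 1.2 do all covering ratios have nonnegative coefficients?
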